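\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\lf}{{\mathfrak l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\title{Small finite quotients and once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two non-isomorphic groups $F_2\rtimes\Z$ with Anosov monodromies of discriminant at most $D$ are distinguished by a finite quotient of order at most $D^C$, where $C$ is an absolute constant. This answers a question of Ueki with a polynomial bound. The quotient is solvable of derived length at most four, and it records the slopes of twisted cohomology classes on a cusp.
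\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
\noindent A profinite rigidity theorem promises that, for two different groups in some class, there is a finite group which is a quotient of only one of them. It is natural to ask how large this finite group has to be. We study this question for the fundamental groups of hyperbolic once-punctured torus bundles over the circle.

\medbreak Profinite rigidity of these bundles among 3-manifolds goes back to Bridson and Reid \cite{BR} and to Bridson, Reid and Wilton \cite{BRW}. Liu \cite{Liu} proved that finite quotients determine any finite-volume hyperbolic 3-manifold up to finitely many possibilities, and Xu \cite{Xu} has removed the ambiguity. These theorems come with no explicit bound. The puncture is essential, since distinct closed torus bundles can have the same finite quotients \cite{Stebe}, \cite{Funar}.

\medbreak Call $X\in GL_2(\Z)$ \emph{Anosov} if it has no eigenvalue on the unit circle. Its \emph{discriminant} is $(\tr X)^2-4\det X\geq 5$. We write $\Gamma_X=F_2\rtimes_X\Z$ for the fundamental group of the once-punctured torus bundle with monodromy $X$, orientable or not. Ueki \cite[\S1.2]{Ueki} asks which finite groups distinguish $\Gamma_X$ from $\Gamma_Y$, and how small they can be in terms of the discriminant $D$. He constructs pairs for which every distinguishing group has order at least $(\frac12+o(1))\log D$ \cite[Theorem D]{Ueki}. In the other direction he gives experiments, a conjecture on representations to $SL_2(\F_q)$, and an approach which depends on the Generalized Riemann Hypothesis and on further open hypotheses. To our knowledge no explicit upper bound has been proved. We prove:

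\begin{theorem}\label{main}
There is an absolute, effectively computable constant $C$ with the following property. Let $X,Y\in GL_2(\Z)$ be Anosov matrices of discriminant at most $D$, and suppose that $\Gamma_X\not\cong\Gamma_Y$. Then some finite solvable group of derived length at most $4$ and order at most $D^C$ is a quotient of exactly one of $\Gamma_X$ and $\Gamma_Y$.
\end{theorem}

Ueki phrases the problem in terms of numbers of homomorphisms. In that language we obtain

\begin{cor}\label{homs}
For $X$ and $Y$ as in Theorem~\ref{main}, there is a solvable group $G$ of order at most $D^C$ with $|\Hom(\Gamma_X,G)|\ne|\Hom(\Gamma_Y,G)|$.
\end{cor}

Metabelian groups cannot distinguish $\Gamma_X$ from $\Gamma_Y$ when $X$ and $Y$ are conjugate modulo every integer. This is \cite[Propositions 5.6 and 5.9]{Ueki}, which rests on work of Ben-Ezra and of Chen and Deligne. The derived length in the next statement is therefore within one of the best possible.

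\begin{cor}\label{solv}
Among the groups $\Gamma_X$ with $X$ Anosov, each is determined by its finite quotients of derived length at most $4$.
\end{cor}

The proof uses none of the rigidity theorems above. We pass to a cover of bounded degree with two cusps. For suitable characters of finite order, the twisted first cohomology of this cover is a line, and this line has a slope on one of the cusps. Section~\ref{sec:detect} shows that small finite quotients see the ratios of these slopes. Section~\ref{sec:dist} shows that the largest slopes are, up to a common factor and a small error, the reciprocals of the small values of the binary quadratic form attached to the monodromy. This recovers the form, and with it the monodromy.

\medbreak Several ingredients have classical counterparts. Slopes of twisted cohomology classes were studied for links by Degtyarev, Florens and Lecuona \cite{DFL}. Ours are a version of the Eisenstein cocycle, whose relation to reciprocals of values of quadratic forms comes from Hecke's $L$-functions; see Sczech \cite{Sczech}. Reading a cup product from a first-order deformation of a character is the method of Green and Lazarsfeld \cite{GL}. We prove what we need about these objects directly. The one deep result we quote is Linnik's theorem.

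\section{Preliminaries}\label{sec:prelim}
Let $F$ be the free group on $a,b$ and let $c=aba^{-1}b^{-1}$. The normal closure of $c$ is $[F,F]$. We write $[u]\in\Z^2$ for the homology class of $u\in F$, as a column vector. By Nielsen's theorem \cite{Nielsen}, $Out(F)\cong GL_2(\Z)$. Hence $\Gamma_X\cong\Gamma_Y$ whenever $Y$ is conjugate to $X^{\pm1}$ in $GL_2(\Z)$.

\medbreak For $\Gamma=\Gamma_X$, let $\deg:\Gamma\to\Z$ be the projection with kernel $F$, and put $\Gamma(j)=\deg^{-1}(j\Z)$. Then $H_1(\Gamma(j))=\Z\oplus\coker(X^j-1)$, and the second summand has order $|\det(X^j-1)|$. Throughout, we set
$$A=X^6,\qquad B=Y^6.$$
The matrix $A$ has determinant $1$ and is congruent to the identity modulo $2$. Its eigenvalues are $\lambda^{\pm1}$ with $17<\lambda\le D^6$. Note that $\det(X-1)$ divides $\tr A-2$.

\begin{lemma}\label{cyclic}
Let $m\geq1$ be a multiple of $\det(X-1)$, and let $\theta:\Gamma_X\to\Z/jm$ be surjective. Then the kernel of $\theta$ modulo $j$ is $\Gamma_X(j)$.
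\end{lemma}
\begin{proof}
The group $\theta(F)$ is killed by $m$, so it lies in $j\Z/jm\Z$. Thus $\theta$ modulo $j$ is a surjection onto $\Z/j$ which factors through $\deg$.
\end{proof}

The next lemma is a variant of \cite[Theorem B]{Ueki}.

\begin{lemma}\label{traces}
If $\tr A>\tr B$, then $\Gamma_X$ has a metabelian quotient of order at most $6D^{18}$ which is not a quotient of $\Gamma_Y$.
\end{lemma}
\begin{proof}
Put $m=(\tr A-2)(\tr B-2)$, $H=\Gamma_X(6)$, $K=[H,H]H^m$ and $G=\Gamma_X/K$. The group $H/K$ is abelian, of exponent $m$ and order $m(\tr A-2)$, and $\deg$ induces a surjection $G\to\Z/6m$. If $\Gamma_Y$ surjects onto $G$, then $\Gamma_Y(6)$ surjects onto $H/K$ by Lemma~\ref{cyclic}. This is impossible because $H_1(\Gamma_Y(6);\Z/m)$ has order $m(\tr B-2)$.
\end{proof}

From now on we assume that $\tr A=\tr B$. The constructions below are made for both $X$ and $Y$, and we add a subscript $A$ or $B$ when needed.

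\medbreak A matrix in $SL_2(\Z)$ of trace greater than $2$ is conjugate to a positive word in $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in which both letters occur. We conjugate $X$ so that $A$ is such a word. The entries of $A$ are then positive and at most $(\tr A)^2$. The automorphisms $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$ both fix $c$. Composing them gives an automorphism $\varphi$ of $F$ which induces $A$ and fixes $c$, and for which $\varphi(a)$ and $\varphi(b)$ have length at most $2(\tr A)^2$.

Let $k$ be a positive integer; it will be an absolute constant, chosen in Section~\ref{sec:dist}. Put
$$\Pi=\Gamma(6k)=F\rtimes\langle\tau\rangle,\qquad \tau u\tau^{-1}=\varphi^k(u),\qquad d=\tr A^k-2=|\det(A^k-1)|.$$
The elements $c$ and $\tau$ commute and generate a cusp subgroup of $\Pi$.

\medbreak Let $\chi$ be a character of a group, with values in a field. A \emph{$\chi$-cocycle} is a function $\alpha$ with $\alpha(uu')=\alpha(u)+\chi(u)\alpha(u')$. The coboundaries are the multiples of $\chi-1$. Every cocycle satisfies
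\begin{equation}\label{conj}
\alpha(gug^{-1})=\chi(g)\alpha(u)-(\chi(u)-1)\alpha(g).
\end{equation}
We use two consequences. First, if the group is abelian and $\chi\neq1$, then every cocycle is a coboundary. Second, suppose the group is $N\rtimes\langle\tau\rangle$ and $\chi(\tau)=1$. Then a cocycle $\alpha$ on $N$ with $\alpha(\tau u\tau^{-1})=\alpha(u)+S\cdot(\chi(u)-1)$ for all $u\in N$ extends to the whole group, with $\alpha(\tau)=-S$.

\medbreak For a row vector $z\in\R^2\setminus\Z^2$, define a character of $F$ by $\chi_z(u)=\exp(2\pi i\, z[u])$. Write $x=\chi_z(a)$, $y=\chi_z(b)$ and $\nu(z)=|1-x|^2+|1-y|^2$. A $\chi_z$-cocycle $\alpha$ on $F$ has $\alpha(c)=(1-y)\alpha(a)+(x-1)\alpha(b)$, and it is a coboundary exactly when $\alpha(c)=0$. Let $\alpha_z$ be the cocycle with
\begin{equation}\label{alpha}
\alpha_z(a)=\frac{1-\bar y}{\nu(z)},\qquad \alpha_z(b)=\frac{\bar x-1}{\nu(z)}.
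\end{equation}
Then $\alpha_z(c)=1$. Since $\varphi(c)=c$ and $\chi_z\circ\varphi=\chi_{zA}$, there is a unique number $h(z)$ such that
\begin{equation}\label{hdef}
\alpha_z\circ\varphi=\alpha_{zA}+h(z)(\chi_{zA}-1).
\end{equation}
The vectors $(\alpha_z(a),\alpha_z(b))$ and $(x-1,y-1)$ are orthogonal. Applying this at $zA$ gives
\begin{equation}\label{hformula}
h(z)=\frac1{\nu(zA)}\sum_{u\in\{a,b\}}\alpha_z(\varphi(u))\,\big(\overline{\chi_{zA}(u)}-1\big).
\end{equation}

Let $\omega$ be one of $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$. Put $V_\omega=\omega+\Z^2$, and let $W_\omega$ be the lattice $\Z^2\cup V_\omega$. Since $A\equiv 1$ modulo $2$, we have $V_\omega A=V_\omega$ and $W_\omega(A^k-1)\subset\Z^2$.

\begin{defn}\label{slope}
For $v\in V_\omega$ let $z=v(A^k-1)^{-1}$, which does not lie in $W_\omega$. Set
$$S(v)=\frac12\sum_{j=0}^{k-1}\big(h(zA^j)+h(zA^j+\omega)\big),\qquad L(v)=k\,h(\omega)-S(v).$$
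We call $L(v)$ the slope of $v$. Two vectors of $W_\omega$ are congruent if their difference lies in $W_\omega(A^k-1)$.
\end{defn}

The function $h(z)+h(z+\omega)$ is $W_\omega$-periodic, and $zA^k=z+v$. So congruent vectors have the same slope, and $L(vA)=L(v)$. In particular $L$ takes at most $d$ values on $V_\omega$.

\section{Linnik's theorem}
We will reduce slopes modulo a prime, and this prime must be small.

\begin{theorem}[Linnik \cite{Linnik}]\label{linnik}
There is an absolute, effectively computable constant $C_0$ such that for every integer $n\geq2$ there is a prime $\ell\equiv1\pmod n$ with $\ell\le n^{C_0}$.
\end{theorem}

\begin{cor}\label{prime}
For integers $e,n\geq2$ there is a prime $\ell\equiv1\pmod e$ with $\ell\nmid n$ and $\ell\le(e+\log n)^{C_1}$, where $C_1$ is absolute and effectively computable.
\end{cor}
\begin{proof}
Let $R\geq e$. For each prime $r$ with $R<r\le2R$, Theorem~\ref{linnik} gives a prime $\ell_r\equiv1\pmod{er}$ with $\ell_r\le R^{3C_0}$. A given prime equals $\ell_r$ for at most $3C_0$ values of $r$. By Chebyshev's estimate we obtain at least a constant times $R/\log R$ distinct primes. If $R$ is a large constant times $(e+\log n)^2$, this exceeds the number of prime factors of $n$.
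\end{proof}

\section{Detecting slopes using small finite quotients}\label{sec:detect}
The goal of this section is the following statement.

\begin{prop}\label{transfer}
For each $k$ there is an effectively computable constant $C(k)$ with the following property. Suppose that $\tr A=\tr B$, and that every quotient of $\Gamma_X$ of derived length at most $4$ and order at most $D^{C(k)}$ is a quotient of $\Gamma_Y$. Then for any $\omega$ and any $v_1,\dots,v_{27}\in V_\omega$ there are $\omega'$, vectors $v_1',\dots,v_{27}'\in V_{\omega'}$, a real number $\kappa>0$ and an integer $\mu$ such that:
\begin{enumerate}
\item $|L_B(v_i')|=\kappa\,|L_A(v_i)|$ for all $i$;
\item if $\sum n_iv_i=0$ with $n_i\in\Z$, then $\sum n_iv_i'\in W_{\omega'}(B^k-1)$;
\item if $(\sum n_iv_i)X=\sum m_iv_i$ with $n_i,m_i\in\Z$, then
$$2\Big(\big(\textstyle\sum n_iv_i'\big)Y^\mu-\sum m_iv_i'\Big)(B^k-1)^{-1}(Y-1)\in\Z^2.$$
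\end{enumerate}
\end{prop}

All three conclusions persist when the $v_i'$ are replaced by congruent vectors.

\medbreak We begin by choosing a prime. In this section the constants in $O(1)$ depend only on $k$. Put $e=2d=D^{O(1)}$ and $\zeta=\exp(2\pi i/e)$. All the arguments of $h$ in Definition~\ref{slope} lie in $\frac1e\Z^2\setminus\Z^2$. Consider the following elements of $\Q(\zeta)$:
\begin{gather*}
\nu(z)\quad(z\in\tfrac1e\Z^2\setminus\Z^2),\qquad L_A(v),\qquad L_B(v'),\\
L_A(v)^2L_B(w')^2-L_A(w)^2L_B(v')^2,
\end{gather*}
where $v,w,v',w'$ range over $\frac12\Z^2\setminus\Z^2$. There are $D^{O(1)}$ of these elements. By \eqref{alpha} and \eqref{hformula}, each is a fraction whose numerator is a sum of $D^{O(1)}$ powers of $\zeta$, and whose denominator is a product of factors $2$ and $\nu(z)$. The product of the absolute norms of the non-zero numerators therefore has logarithm at most $D^{O(1)}$.

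By Corollary~\ref{prime} there is a prime $\ell\equiv1\pmod e$, of size $D^{O(1)}$, which does not divide this product. Fix a prime $\lf$ of $\Z[\zeta]$ above $\ell$. Its residue field is $\F_\ell$, and
\begin{equation}\label{faithful}
\text{each listed element is $\lf$-integral, and it vanishes modulo $\lf$ only if it is $0$.}
\end{equation}
Reduction modulo $\lf$ is injective on the powers of $\zeta$. As $\ell>2d$, the prime $\ell$ divides none of $6k$, $\tr A-2$ and $\det(A^{2k}-1)=-d(d+4)$. In the next two lemmas, which apply to both $X$ and $Y$, we reduce $\chi_z$, $\alpha_z$, $h$, $S$ and $L$ modulo $\lf$ without changing the notation.

\medbreak Let $\eta:\Gamma\to\F_\ell$ be the multiple of $\deg$ with $\eta(\tau)=1$. It spans $\Hom(\Gamma,\F_\ell)$. Let $F_\omega=\ker\chi_\omega$ and $\Pi_\omega=F_\omega\rtimes\langle\tau\rangle$. This is a subgroup of index two in $\Pi$, and the corresponding cover has two cusps. If $\Pi'<\Pi$ has index two, call a homomorphism $\xi:\Pi'\to\F_\ell$ \emph{odd} if $\xi(gug^{-1})=-\xi(u)$ for all $u\in\Pi'$ and $g\in\Pi\setminus\Pi'$.

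\begin{lemma}\label{odd}
There is an odd homomorphism $\xi_\omega:\Pi_\omega\to\F_\ell$ with $\xi_\omega(c)=1$ and $\xi_\omega(\tau)=-k\,h(\omega)$. If $\Pi'<\Pi$ has index two and $\xi\neq0$ is an odd homomorphism on $\Pi'$, then $\Pi'=\Pi_\omega$ for some $\omega$, and $\xi$ is a multiple of $\xi_\omega$.
\end{lemma}
\begin{proof}
Extend $\chi_\omega$ to $\Pi$ by $\chi_\omega(\tau)=1$. Iterating \eqref{hdef} gives $\alpha_\omega\circ\varphi^k=\alpha_\omega+k\,h(\omega)(\chi_\omega-1)$. So $\alpha_\omega$ extends to $\Pi$ with value $-k\,h(\omega)$ at $\tau$. Its restriction $\xi_\omega$ to $\Pi_\omega$ is a homomorphism, and is odd by \eqref{conj}.

Next let $\xi$ be odd on $\Pi'$, with $\xi(c)=0$. Then $\xi$ kills all conjugates of $c$, so it kills $[F,F]$. On the lattice $(F\cap\Pi')/[F,F]$ it is invariant under $A^{2k}$, because $\tau^2\in\Pi'$. As $\ell\nmid\det(A^{2k}-1)$, it vanishes on this lattice. Hence $\xi$ factors through $\deg$ and is invariant under conjugation. Being odd, it is zero.

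So a non-zero odd $\xi$ has $\xi(c)\ne0$. Since $\tau$ commutes with $c$, this forces $\tau\in\Pi'$, and so $\Pi'=\Pi_\omega$ for some $\omega$. The previous paragraph, applied to $\xi-\xi(c)\xi_\omega$, shows that $\xi=\xi(c)\xi_\omega$.
\end{proof}

\begin{defn}
A character $\psi:\Pi_\omega\to\F_\ell^\times$ is admissible if it is trivial on $[\Gamma(12k),\Gamma(12k)]$ and non-trivial on $[\Pi,\Pi]$.

For $\xi\in\Hom(\Pi_\omega,\F_\ell)$, a witness for $(\psi,\xi)$ is a homomorphism $\rho$ from $\Pi_\omega$ to the affine group of the ring $\F_\ell[\epsilon]/(\epsilon^2)$, with linear part $\psi\cdot(1+\epsilon\xi)$, whose reduction modulo $\epsilon$ fixes no point of $\F_\ell$.
\end{defn}

Write the translation part of $\rho$ as $\alpha+\epsilon\beta$. The conditions on $\rho$ say that $\alpha$ is a $\psi$-cocycle which is not a coboundary, and that
$$\beta(uu')=\beta(u)+\psi(u)\beta(u')+\xi(u)\psi(u)\alpha(u').$$
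So a witness exists if and only if $\xi\cup\alpha=0$ for some non-zero class $\alpha\in H^1(\Pi_\omega;\psi)$. This is unaffected by multiplying $\xi$ by a non-zero scalar.

For $v\in V_\omega$ and $z=v(A^k-1)^{-1}$ we have $\chi_z\circ\varphi^k=\chi_z\chi_\omega$. So there is a character $\psi_v$ of $\Pi_\omega$ which equals $\chi_z$ on $F_\omega$ and has $\psi_v(\tau)=1$.

\begin{lemma}\label{witness}
\hfill
\begin{enumerate}
\item For $v\in V_\omega$ the character $\psi_v$ is admissible, and $(\psi_v,\,\xi_\omega+L(v)\eta)$ has a witness.
\item Every admissible $\psi$ agrees on $F_\omega$ with $\psi_v$ for some $v\in V_\omega$. If $(\psi,\,\xi_\omega+t\eta)$ has a witness, then $t=\pm L(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The commutator subgroups of $\Pi$ and $\Gamma(12k)$ are the preimages in $F$ of $(A^k-1)\Z^2$ and $(A^{2k}-1)\Z^2$. We have $z(A^k-1)=v\notin\Z^2$ and $z(A^{2k}-1)=v(A^k+1)\in\Z^2$, so $\psi_v$ is admissible.

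Conversely, an admissible $\psi$ kills $[F,F]$. It induces an $A^k$-invariant character of the lattice $F_\omega/[F,F]$, whose order divides $d$. The dual of this lattice is $W_\omega$. So $\psi=\chi_z$ on $F_\omega$ for some $z\in\frac1dW_\omega\subset\frac1e\Z^2$. Invariance gives $v=z(A^k-1)\in W_\omega$, and admissibility gives $v\notin\Z^2$.

We now bound $H^1(\Pi_\omega;\psi)$. Fix $g\in F\setminus F_\omega$ and put $c_1=gcg^{-1}$ and $\tau_1=g\tau g^{-1}=g\varphi^k(g)^{-1}\tau$. Then $\psi(\tau_1)=-\psi(\tau)$. Let $\alpha$ be a $\psi$-cocycle on $\Pi_\omega$. Since $\tau$ commutes with $c$ and $\tau_1$ commutes with $c_1$, equation \eqref{conj} gives
$$(\psi(\tau)-1)\,\alpha(c)=0,\qquad(\psi(\tau)+1)\,\alpha(c_1)=0.$$
Suppose that $\alpha(c)=\alpha(c_1)=0$. Then $\alpha$ vanishes on $[F,F]$, which is the normal closure of $c$ and $c_1$ in $F_\omega$. As $\psi$ is non-trivial on the abelian group $F_\omega/[F,F]$, we can subtract a coboundary to make $\alpha$ vanish on $F_\omega$. Then $\alpha(\tau)=0$ by \eqref{conj}, so $\alpha=0$. It follows that $H^1(\Pi_\omega;\psi)$ has dimension at most one, and is zero unless $\psi(\tau)=\pm1$.

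Suppose that $\psi(\tau)=1$, so that $\psi=\psi_v$. Let $\alpha$ be the restriction of $\frac12(\alpha_z+\alpha_{z+\omega})$ to $F_\omega$. Modulo $\Z^2$, multiplication by $A^k$ exchanges $z$ and $z+\omega$. Iterating \eqref{hdef} therefore gives $\alpha\circ\varphi^k=\alpha+S(v)(\psi-1)$ on $F_\omega$. So $\alpha$ extends to $\Pi_\omega$, with
$$\alpha(c)=1,\qquad\alpha(\tau)=-S(v),$$
and it spans $H^1(\Pi_\omega;\psi)$.

The free-by-cyclic group $\Pi_\omega$ has a finite two-dimensional classifying space of Euler characteristic zero, and $H^0(\Pi_\omega;\psi)=0$. Hence $H^2(\Pi_\omega;\psi)$ is also one-dimensional. The character $\psi$ is trivial on $\langle c,\tau\rangle\cong\Z^2$, and for any $\xi$ the restriction of $\xi\cup\alpha$ to this subgroup is
$$\xi(c)\alpha(\tau)-\xi(\tau)\alpha(c)\in H^2(\Z^2;\F_\ell)=\F_\ell.$$
For $\xi=\eta$ this is $-1$, so restriction is injective on $H^2(\Pi_\omega;\psi)$. For $\xi=\xi_\omega+t\eta$ it is $-S(v)+k\,h(\omega)-t=L(v)-t$. Thus $(\psi_v,\xi_\omega+t\eta)$ has a witness exactly when $t=L(v)$.

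Finally, suppose that $\psi(\tau)=-1$. Conjugation by $g$ is an automorphism of $\Pi_\omega$ which takes $\psi$ to $\psi_v$ and $\xi_\omega+t\eta$ to $-(\xi_\omega-t\eta)$. So a witness exists only if $t=-L(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
On $\Gamma_X$, let $\theta$ be the reduction of $\deg$ modulo $12k(\tr A-2)$. Let $t_i\in\F_\ell$ be the reduction of $L_A(v_i)$, and let $\rho_i$ be a witness for $(\psi_{v_i},\xi_\omega+t_i\eta)$. Let $K_0<\Pi_\omega$ be the intersection of the kernels of $\theta$, $\eta$, $\xi_\omega$ and $\rho_1,\dots,\rho_{27}$. Let $K$ be the normal core of $K_0$ in $\Gamma_X$, and put $G=\Gamma_X/K$.

The target of each $\rho_i$ has order less than $\ell^4$, so $K_0$ has index $D^{O(1)}$. It is normal in $\Pi_\omega$, so it has at most $12k$ conjugates in $\Gamma_X$. Hence $|G|\le D^{C(k)}$ for a suitable $C(k)$. The second derived subgroup of $\Gamma_X$ lies in $[F,F]\subset\Pi_\omega$, and all the targets are metabelian. So $G$ has derived length at most $4$.

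By hypothesis there is a surjection $\Gamma_Y\to G$. We pull back all the above subgroups and homomorphisms along it, and mark the pullbacks with primes. By Lemma~\ref{cyclic}, the subgroups $\Gamma_X(6k)$ and $\Gamma_X(12k)$ pull back to $\Gamma_Y(6k)$ and $\Gamma_Y(12k)$. The homomorphism $\xi_\omega$ pulls back to a non-zero odd homomorphism on a subgroup of index two in $\Gamma_Y(6k)$. By Lemma~\ref{odd}, this subgroup is $\Pi_{\omega'}$ for some $\omega'$, and the homomorphism is $r\,\xi_{\omega'}$ with $r\in\F_\ell^\times$. Likewise $\eta_A$ pulls back to $s\,\eta_B$ with $s\in\F_\ell^\times$.

Surjections map commutator subgroups onto commutator subgroups, so the pullback $\psi_i'$ of $\psi_{v_i}$ is admissible. Moreover $\rho_i'$ is a witness for $(\psi_i',\,r\xi_{\omega'}+st_i\eta_B)$. By Lemma~\ref{witness} there are $v_i'\in V_{\omega'}$ such that $\psi_i'=\psi_{v_i'}$ on $F_{\omega'}$ and
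$$L_B(v_i')\equiv\pm(s/r)\,L_A(v_i)\pmod\lf.$$
By \eqref{faithful}, $L_B(v_i')=0$ if and only if $L_A(v_i)=0$, and $L_A(v_i)^2L_B(v_j')^2=L_A(v_j)^2L_B(v_i')^2$ as complex numbers for all $i,j$. This proves (1).

If $\sum n_iv_i=0$, then $\prod\psi_{v_i}^{n_i}=1$ on $\Pi_\omega$, and so $\prod(\psi_i')^{n_i}=1$ on $\Pi_{\omega'}$. Restricting to $F_{\omega'}$ shows that $(\sum n_iv_i')(B^k-1)^{-1}\in W_{\omega'}$. This proves (2).

Let $\sigma\in\Gamma_X$ have degree one. Choose $\sigma'\in\Gamma_Y$ with the same image in $G$, and put $\mu=\deg\sigma'$. If $(\sum n_iv_i)X=\sum m_iv_i$, then
$$\prod\psi_{v_i}(\sigma u^2\sigma^{-1})^{n_i}=\prod\psi_{v_i}(u^2)^{m_i}\qquad\text{for all }u\in[\Gamma_X,\Gamma_X].$$
This is a statement about $G$, so it also holds for $\psi_i'$, $\sigma'$ and all $u\in[\Gamma_Y,\Gamma_Y]$. The classes $[u]$ of these elements fill $(Y-1)\Z^2$, and (3) follows.
\end{proof}

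\section{Distinguishing once-punctured torus bundles}\label{sec:dist}
\noindent In this section $f\lesssim g$, or $f=O^*(g)$, means that $|f|\le(k\lambda)^{N}|g|$, where $N$ does not depend on $k$, $X$ or $Y$. We write $f\approx g$ if $f\lesssim g\lesssim f$. When a hypothesis has this form, the exponents in the conclusion may depend on the exponent in the hypothesis. Only finitely many exponents $N$ occur. Since $\lambda>17$, we can fix an absolute constant $k$ so large that $(k\lambda)^N<\lambda^{k/100}$ for all of them.

\medbreak The quadratic form of the monodromy is
$$Q(z)=\det(z,zA),\qquad z\in\R^2.$$
It is integral, it has discriminant $(\tr A)^2-4$, and $Q(zA)=Q(z)$. The eigenvalues of $A$ are irrational, so $Q(w)$ is a non-zero element of $\frac14\Z$ for every non-zero $w\in\frac12\Z^2$.

The row vectors $f_\pm=(A_{21},\lambda^{\pm1}-A_{11})$ satisfy $f_\pm A=\lambda^{\pm1}f_\pm$ and $|f_\pm|\approx1$, and $\Delta=\det(f_+,f_-)\approx1$. Write $z=z^+f_++z^-f_-$. Then $|z|\approx\max|z^\pm|$, and
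\begin{equation}\label{Q}
Q(z)=-(\lambda-\lambda^{-1})\Delta\,z^+z^-,\qquad Q(z(A^k-1))=-d\,Q(z).
\end{equation}
Let $w\in\frac12\Z^2$ be non-zero. If $|w|\lesssim1$, then $w^+\approx w^-\approx1$, because $|Q(w)|\geq\frac14$. If only $Q(w)\lesssim1$, then $|wA^j|\lesssim1$ for some $j\in\Z$. Finally put
$$\gamma=\frac{(\lambda-\lambda^{-1})\,d}{8\pi^2}\approx\lambda^k.$$
This number is the same for $A$ and $B$.

\begin{lemma}\label{estimate}
Let $v\in V_\omega$.
\begin{enumerate}
\item There is a vector $v_1$ congruent to $v$ such that $L(v)\lesssim\lambda^k/|Q(v_1)|$.
\item If $Q(v)\lesssim1$, then $L(v)=-\gamma/Q(v)+O^*(\lambda^{k/2})$.
\end{enumerate}
\end{lemma}

We first deduce the main theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=\max(20,C(k))$. Suppose that $\Gamma_X$ and $\Gamma_Y$ have the same quotients of derived length at most $4$ and order at most $D^C$. We show that $Y$ is conjugate to $X^{\pm1}$. By Lemma~\ref{traces} we have $\tr A=\tr B$.

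\medbreak\emph{Step 1: fixing the scale.} Consider the six pairs consisting of one of the matrices $A,B$ and a vector $\omega$. For such a pair let $q$ be the minimum of $|Q|$ on $V_\omega$, so that $q\approx1$. Then
\begin{equation}\label{max}
\max_{V_\omega}|L|=\gamma/q+O^*(\lambda^{k/2}).
\end{equation}
Indeed, the lower bound is Lemma~\ref{estimate}(2). By Lemma~\ref{estimate}(1), a vector where the maximum is attained is then congruent to one with $Q\lesssim1$, and Lemma~\ref{estimate}(2) gives the upper bound.

Define the \emph{spread} of the pair to be the ratio of the largest value of $|L|$ on $V_\omega$ to the smallest non-zero value. Among the pairs of largest spread, choose one with $q$ as large as possible. By symmetry we may assume that it is $(A,\omega)$.

Apply Proposition~\ref{transfer} to the following $27$ vectors of $V_\omega$: a vector $v_{\max}$ where $|L_A|$ is largest, a vector $v_{\min}$ where it takes its smallest non-zero value, and the vectors
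$$v_n=\omega+n,\qquad n\in\{0,1,2,3,4\}^2.$$
Let $q'$ be the minimum of $|Q_B|$ on $V_{\omega'}$. The ratio $|L_B(v_{\max}')/L_B(v_{\min}')|$ equals the spread of $(A,\omega)$. Hence $(B,\omega')$ also has the largest spread, and $|L_B|$ attains its maximum on $V_{\omega'}$ at $v_{\max}'$. The first fact gives $q'\le q$. The second, together with \eqref{max}, gives
$$\kappa=q/q'+O^*(\lambda^{-k/2}).$$

\emph{Step 2: comparing values of the two forms.} We have $Q_A(v_n)\lesssim1$. By Lemma~\ref{estimate}(2),
$$|L_B(v_n')|=\kappa\,|L_A(v_n)|=\frac{\gamma\,q}{q'\,|Q_A(v_n)|}+O^*(\lambda^{k/2})\approx\lambda^k.$$
By Lemma~\ref{estimate}(1) we may replace $v_n'$ by a congruent vector so that $Q_B(v_n')\lesssim1$. Applying Lemma~\ref{estimate}(2) to $v_n'$, we find that $q\,|Q_B(v_n')|-q'\,|Q_A(v_n)|\lesssim\lambda^{-k/2}$. The left side lies in $\frac1{16}\Z$, so
\begin{equation}\label{values}
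q\,|Q_B(v_n')|=q'\,|Q_A(v_n)|\qquad\text{for all }n.
\end{equation}

\emph{Step 3: lifting the linear relations.} Write $v_n'=w_nB^{j_n}$ with $w_n\in V_{\omega'}$ and $|w_n|\lesssim1$. Changing $j_n$ by a multiple of $k$ changes neither the congruence class of $v_n'$ nor $Q_B(v_n')$. The $25$ residues $j_n$ leave a gap of length at least $k/25$ in $\R/k\Z$. So we may assume that all the $j_n$ lie in an interval $[j_-,j_+]$ of length at most $24k/25$.

Let $P$ be the integer matrix with rows $v_{(1,0)}'-v_0'$ and $v_{(0,1)}'-v_0'$, where $0=(0,0)$. By Proposition~\ref{transfer}(2), the vector $r_n=v_n'-v_0'-nP$ lies in $W_{\omega'}(B^k-1)$. In the eigenbasis of $B$ we have $r_n^+\lesssim\lambda^{j_+}$ and $r_n^-\lesssim\lambda^{-j_-}$, so $Q_B(r_n)\lesssim\lambda^{24k/25}$. On the other hand, by \eqref{Q}, every non-zero vector of $W_{\omega'}(B^k-1)$ has $|Q_B|\geq d/4$. Therefore $r_n=0$, that is,
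$$v_n'=v_0'+nP\qquad\text{for all }n.$$

\emph{Step 4: recovering the monodromy up to sign.} By \eqref{values}, the polynomials $q^2Q_B(v_0'+nP)^2$ and $q'^2Q_A(\omega+n)^2$ in $n$ agree on a $5\times5$ grid. They have degree at most four, so they are equal. Taking square roots and then quadratic parts gives
$$q\,Q_B(nP)=\pm q'\,Q_A(n)\qquad\text{for all }n\in\R^2,$$
with a fixed sign. The forms $Q_A$ and $Q_B$ have the same non-zero discriminant, so $|\det P|=q'/q\le1$. Thus $P\in GL_2(\Z)$ and $q=q'$.

It follows that $\det(n,nPBP^{-1})=\pm\det(n,nA)$ for all $n$, so $PBP^{-1}\mp A$ is scalar. Since the traces agree, $PBP^{-1}$ is $A$ or $\tr A-A=A^{-1}$. Put $Z=PYP^{-1}$. Both $X$ and $Z$ commute with $A$, so they lie in the real quadratic field $\Q[A]$. As $Z^6=X^{\pm6}$, we conclude that $Z=X^{\pm1}$ or $Z=-X^{\pm1}$.

\medbreak\emph{Step 5: the sign.} The differences $v_{(1,0)}-v_0$ and $v_{(0,1)}-v_0$ form the standard basis of $\Z^2$. Applying Proposition~\ref{transfer}(3) to them shows that $2(PY^\mu-XP)(B^k-1)^{-1}(Y-1)$ is an integer matrix. Multiplying on the right by $P^{-1}$, so is
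$$2(Z^\mu-X)(Z^{6k}-1)^{-1}(Z-1).$$
Suppose that $X=-Z^{\pm1}$. Then $2(Z^j+1)(Z^{6k}-1)^{-1}(Z-1)$ is an integer matrix for $j=\mu\mp1$. This remains true when $j$ is changed by a multiple of $6k$, so we may take $|j|\le3k$. The eigenvalues of $Z$ have absolute values $\lambda^{\pm1/6}$. So the determinant of this integer matrix is non-zero and is $O^*(\lambda^{-k/2})$, which is impossible. Hence $Z=X^{\pm1}$ and $\Gamma_X\cong\Gamma_Y$.
\end{proof}

It remains to estimate the slopes.

\begin{proof}[Proof of Lemma~\ref{estimate}]
Let $\|z\|$ be the distance from $z$ to $\Z^2$. We have $\nu(z)\approx\|z\|^2$ and $\|zA\|\approx\|z\|$. By \eqref{alpha}, the values of $\alpha_z$ on $a$, $b$, $\varphi(a)$ and $\varphi(b)$ are $O^*(\|z\|^{-1})$. So \eqref{hformula} gives
\begin{equation}\label{crude}
h(z)\lesssim\|z\|^{-2}.
\end{equation}

(1) Put $z=v(A^k-1)^{-1}$. Choose $j$ and $w\in W_\omega$ so that $r=|zA^j-w|$ is as small as possible. By \eqref{crude} we have $L(v)\lesssim r^{-2}$. The vector $v_1=(z-wA^{-j})(A^k-1)$ is congruent to $v$, and by \eqref{Q} it satisfies $|Q(v_1)|=d\,|Q(zA^j-w)|\lesssim\lambda^kr^2$. Together these prove (1).

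\medbreak (2) We first show that, near the origin, the leading term of $h$ telescopes. For a non-zero rational vector $z=(z_1,z_2)$ put
$$n(z)=\frac{(-z_2,z_1)}{|z|^2},\qquad n_+(z)=-\frac{f_+}{\Delta z^-},\qquad n_-(z)=\frac{f_-}{\Delta z^+}.$$
Each of these vectors $n$ satisfies $\det(z,n)=1$. So there are real numbers $p_\pm(z)$ with $n(z)=n_\pm(z)+p_\pm(z)z$. One checks that $n_\pm(z)A=n_\pm(zA)$ and $n_-(z)-n_+(z)=z/(\Delta z^+z^-)$. Hence
\begin{gather}
n(z)A-n(zA)=\big(p_+(z)-p_+(zA)\big)\,zA,\label{tele}\\
p_+(z)-p_-(z)=\frac1{\Delta z^+z^-}=-\frac{\lambda-\lambda^{-1}}{Q(z)}.\label{jump}
\end{gather}

Suppose that $|z|\le\frac14$ and $|zA|\le\frac14$. Expanding \eqref{alpha} gives $(\alpha_z(a),\alpha_z(b))=\frac1{2\pi i}n(z)+O^*(1)$. If $u$ is a word of length $O^*(1)$, then $\chi_z=1+O^*(|z|)$ on every prefix of $u$. So the cocycle rule gives $\alpha_z(u)=\frac1{2\pi i}n(z)[u]+O^*(1)$. Also $(\chi_{zA}(a)-1,\chi_{zA}(b)-1)=2\pi i\,zA+O^*(|z|^2)$. Evaluating \eqref{hdef} on $a$ and $b$, and using \eqref{crude}, we obtain
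$$2\pi i\,h(z)\,zA=\frac1{2\pi i}\big(n(z)A-n(zA)\big)+O^*(1).$$
By \eqref{tele} this says that
\begin{equation}\label{fine}
h(z)=\frac{p_+(zA)-p_+(z)}{4\pi^2}+O^*(|z|^{-1}).
\end{equation}
Equation \eqref{fine} also holds when $|z|\approx\|z\|\approx1$, since both sides are then $O^*(1)$ by \eqref{crude} and \eqref{tele}.

\medbreak Now let $Q(v)\lesssim1$. Both $L$ and $Q$ are invariant under $A$, so we may assume that $v^+\approx v^-\approx1$. Put $y_j=v(A^k-1)^{-1}A^j$ for $0\le j\le k$. Then
$$y_j^+\approx\lambda^{j-k},\qquad y_j^-\approx\lambda^{-j},\qquad\lambda^{-k/2}\lesssim|y_j|\lesssim1.$$
We claim that $|y_j-w|\gtrsim1$ for every non-zero $w\in W_\omega$. We may assume that $|y_j-w|\le1$. Then $|w|\lesssim1$, so $w^+\approx w^-\approx1$. But one of the two coordinates $y_j^\pm$ is $O^*(\lambda^{-k/2})$, and the claim follows.

The claim gives $\|y_j+\omega\|\approx1$, so $h(y_j+\omega)\lesssim1$ by \eqref{crude}. Similarly $h(\omega)\lesssim1$. The claim also shows that $y_j$ satisfies one of the two conditions under which \eqref{fine} was proved. Summing \eqref{fine} over $0\le j<k$ gives
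$$L(v)=-\frac{p_+(y_k)-p_+(y_0)}{8\pi^2}+O^*(\lambda^{k/2}).$$
Since $|y_0|\approx y_0^-\approx1$, we have $p_+(y_0)\lesssim1$. Since $|y_k|\approx y_k^+\approx1$, we have $p_-(y_k)\lesssim1$. By \eqref{Q} we have $Q(y_k)=-Q(v)/d$, so \eqref{jump} gives
$$p_+(y_k)=\frac{(\lambda-\lambda^{-1})\,d}{Q(v)}+O^*(1).$$
This proves (2).
\end{proof}

\section{The corollaries and further observations}
\begin{proof}[Proof of Corollary~\ref{homs}]
Let $G_0$ be the group given by Theorem~\ref{main}. Among the subgroups of $G_0$ which receive different numbers of surjections from $\Gamma_X$ and $\Gamma_Y$, choose a minimal one, $G$. The two groups have equally many non-surjective homomorphisms to $G$, so $|\Hom(\Gamma_X,G)|\neq|\Hom(\Gamma_Y,G)|$.
\end{proof}

Corollary~\ref{solv} follows from Theorem~\ref{main} by forgetting the bound on the order.

\medbreak Let $f(D)$ be the least integer such that any two non-isomorphic groups $\Gamma_X$, $\Gamma_Y$ of discriminant at most $D$ receive different counts $|\Hom(\,\cdot\,,G)|$ from some group $G$ of order at most $f(D)$. Corollary~\ref{homs} gives $f(D)\le D^C$, while \cite[Theorem D]{Ueki} gives $f(D)\geq(\frac12+o(1))\log D$ for infinitely many $D$. We have not determined the true rate of growth, and the exponent $C$ produced by our proof is very large.

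Our groups are solvable, so the proof says nothing about \cite[Conjecture 1.5]{Ueki}, which concerns $SL_2(\F_q)$. It does cover the pairs $\Gamma_X$, $\Gamma_{-X}$ with $\det X=-1$, which the invariant in that conjecture cannot separate \cite[\S1.3.2]{Ueki}. We do not know whether derived length three is enough in Theorem~\ref{main}.

\end{document}
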